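\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\capacity}{\mathrm{cap}}
\newcommand{\cl}{\overline}
\DeclareMathOperator{\divergence}{div}

\begin{document}

\title[Strong barriers with sharp constants]{Strong barriers with sharp constants for weighted quasilinear equations}
\author{Claude}
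\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how strong barriers for weighted $p$-Laplace type operators depend on the capacity density $\gamma$ of the boundary. For every $0<\alpha\le c\gamma^{1/(p-1)}$ we construct a strong barrier comparable to the $\alpha$-th power of the distance. Its constant has order $\alpha^{p-1}\gamma^{1/(p-1)}$ if $p\le2$, and order $\alpha^{p-1}\gamma\log^{p-2}(e/\gamma)$ if $p\ge2$. The known construction gives an exponentially small constant. The range of $\alpha$ and both orders, including the logarithm, are optimal already for the unweighted $p$-Laplacian in any dimension $n>p$. A sharp boundary estimate for Poisson-type equations with singular data follows.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Omega$ be a nonempty proper open subset of $\R^n$, $n\ge2$, and let $1<p<\infty$. This paper concerns the Dirichlet problem
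\begin{equation}\label{eq:DP}
\begin{cases}
\LL u:=-\divergence\A(x,\nabla u)=f & \text{in } \Omega,\\
u=0 & \text{on } \partial\Omega,
\end{cases}
\end{equation}
with data $f$ that may blow up at the boundary. The operator is modelled on the $p$-Laplacian with a $p$-admissible weight $w$ (see \S\ref{sec:setting}). That is, $\A\colon\Omega\times\R^n\to\R^n$ is a Carath\'eodory function, and for some $L\ge1$,
\begin{gather}
\A(x,z)\cdot z\ge w(x)|z|^p,\qquad |\A(x,z)|\le Lw(x)|z|^{p-1},\label{eq:A1}\\
(\A(x,z_1)-\A(x,z_2))\cdot(z_1-z_2)>0\quad(z_1\ne z_2),\label{eq:A2}\\
\A(x,tz)=t|t|^{p-2}\A(x,z)\quad(t\in\R).\label{eq:A3}
\end{gather}

Let $\delta$ be the distance from a nonempty closed set $\Gamma\subset\partial\Omega$. By a \emph{strong barrier} with exponent $\alpha>0$ and constant $c_H>0$ we mean a function $s\in H^{1,p}_{\loc}(\Omega;w)\cap C(\Omega)$ such that $s/\delta^\alpha$ lies between two positive constants and
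\begin{equation}\label{eq:barrier}
\LL s\ge c_H\frac{s^{p-1}}{\delta^p}\,w\quad\text{in }\Omega.
\end{equation}
Such a function controls the solutions of \eqref{eq:DP} for data of size $\delta^{\alpha(p-1)-p}w$. The resulting bound is proportional to $c_H^{-1/(p-1)}$.

Strong barriers go back to Ancona \cite{Ancona}, who treated linear operators. Hara \cite[Theorem 5.1]{Hara} constructed them under \eqref{eq:A1}--\eqref{eq:A3}, with $\delta^\alpha\le s\le30\,\delta^\alpha$, when the complement of $\Omega$ has capacity density at least $\gamma>0$ along $\Gamma$. His proof glues local solutions and gives $c_H\le Ce^{-c/\alpha}$. Since $\alpha$ is in general at most of order $\gamma^{1/(p-1)}$, this constant is exponentially small as $\gamma\to0$. The sequels \cite{HaraHolder,HaraNonlocal} extend the gluing method to measure data and leave the dependence on $\gamma$ unspecified.

We find the true dependence. By Theorem \ref{thm:main}, every exponent $0<\alpha\le c\gamma^{1/(p-1)}$ is attained by a strong barrier with $\delta^\alpha\le s\le(1+C\alpha\gamma^{-1/(p-1)})\delta^\alpha$ and
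\begin{equation}\label{eq:intro}
c_H=c\,\alpha^{p-1}\times
\begin{cases}
\gamma^{1/(p-1)} & \text{if } 1<p\le2,\\
\gamma\log^{p-2}(e/\gamma) & \text{if } 2\le p<\infty.
\end{cases}
\end{equation}
The theorem gives more if the Wiener integral grows faster than $\gamma$ alone guarantees. Theorem \ref{thm:sharp} shows that, for every $p$, the range of $\alpha$ and the value of $c_H$ are optimal up to constant factors. Theorem \ref{thm:Dirichlet} is the corresponding sharp estimate for \eqref{eq:DP}. The order $\gamma^{1/(p-1)}$ of the exponent is familiar from Maz'ya's estimate \cite{Mazya} for the homogeneous equation. The main new point is \eqref{eq:intro}, with its change of form at $p=2$.

The proof does not use gluing. We compare solutions of approximate problems with an explicit function built from the Wiener integral. Near a contact point, the source term lives on up to about $\gamma^{-1/(p-1)}$ dyadic layers, and for $p\neq2$ their effects cannot be added. We show instead that the mass of the $m$-th layer is at most a multiple of $m^{1-p}$ times the flux through one fixed level set. Summation in $m$ produces the two cases of \eqref{eq:intro}.

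Optimality is meant over the class of all domains and admissible weights. We do not claim it for each fixed weight, for instance for $w\equiv1$ and $p=n$.

\subsection*{Organization of the paper}
The hypotheses and related results are described in \S\ref{sec:setting}. Basic properties of $\LL$ are collected in \S\ref{sec:op}, and a growth estimate with measure data is proved in \S\ref{sec:reg}. The barriers are constructed in \S\ref{sec:barriers} and shown to be optimal in \S\ref{sec:sharp}. We return to \eqref{eq:DP} in \S\ref{sec:Dirichlet}.

\subsection*{Notation}
\begin{itemize}
\item $p'=p/(p-1)$, $f_\pm=\max\{\pm f,0\}$, and $\mathbf 1_E$ is the indicator of $E$.
\item $dw=w\,dx$ and $\fint_E f\,dw=w(E)^{-1}\int_Ef\,dw$.
\item Balls are open, and $tB(x,r)=B(x,tr)$.
\end{itemize}
A constant is \emph{structural} if it depends only on $n$, $p$, $L$ and the constants in \eqref{eq:weight}. The letters $c$ and $C$ stand for positive structural constants, and $a\simeq b$ means $ca\le b\le Ca$. Further dependence is shown by a subscript.

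\section{Setting and related work}\label{sec:setting}

\subsection{Admissible weights}
We fix a \emph{$p$-admissible} weight $w$. This means that $w\in L^1_{\loc}(\R^n)$ is positive a.e.\ and that
\begin{equation}\label{eq:weight}
w(2B)\le C_Dw(B),\qquad
\fint_B|u-u_B|\,dw\le C_P\,\diam(B)\Big(\fint_{\lambda B}|\nabla u|^p\,dw\Big)^{1/p}
\end{equation}
for all balls $B$ and smooth functions $u$, where $u_B=\fint_Bu\,dw$. Then the $(p,p)$-Poincar\'e inequality holds on balls without dilation. There is also a structural $\chi>1$ such that
\begin{equation}\label{eq:Sobolev}
\Big(\fint_B|u|^{\chi p}\,dw\Big)^{1/(\chi p)}\le C\,\diam(B)\Big(\fint_B|\nabla u|^p\,dw\Big)^{1/p},\qquad u\in C_c^\infty(B).
\end{equation}
See \cite[Chapter 20]{HKM} and \cite{BB}.

\subsection{Sobolev spaces and capacities}
The spaces $H^{1,p}$, $H^{1,p}_0$ and $H^{1,p}_{\loc}$ are those of \cite{HKM}. For a compact subset $K$ of an open set $O$, $\capacity_{p,w}(K,O)$ is the infimum of $\int|\nabla\varphi|^p\,dw$ over all $\varphi\in C_c^\infty(O)$ with $\varphi\ge1$ on $K$. Put
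\[
\CC(x,r)=\frac{w(B(x,r))}{r^p},\qquad
\kappa(x,r)=\bigg(\frac{\capacity_{p,w}(\cl{B(x,r)}\setminus\Omega,B(x,2r))}{\capacity_{p,w}(\cl{B(x,r)},B(x,2r))}\bigg)^{1/(p-1)}\le1.
\]
The capacity in the denominator is comparable to $\CC(x,r)$. For a measure $\mu\ge0$ put
\[
[\mu](x,r)=\Big(\frac{\mu(B(x,r))}{\CC(x,r)}\Big)^{1/(p-1)},\qquad
\W\mu(x,r)=\int_0^r[\mu](x,\rho)\,\frac{d\rho}{\rho}.
\]
If $B(x,r)\subset B(y,R)$ and $R\simeq r$, then $\kappa(x,r)\le C\kappa(y,R)$ and $[\mu](x,r)\le C[\mu](y,R)$; see \cite[Chapter 2]{HKM}. We use this without comment. We also need Maz'ya's inequality \cite[Theorem 6.21]{BB}: if a continuous $\varphi\in H^{1,p}(B(x,2r);w)$ vanishes on $\cl{B(x,r)}\setminus\Omega$, then
\begin{equation}\label{eq:Mazya}
\kappa(x,r)^{p-1}\int_{B(x,2r)}|\varphi|^p\,dw\le Cr^p\int_{B(x,2r)}|\nabla\varphi|^p\,dw.
\end{equation}

Our standing hypothesis is the \emph{capacity density condition} with constant $\gamma\in(0,1]$:
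\begin{equation}\label{eq:CDC}
\kappa(\xi,r)\ge\kappa_0:=\gamma^{1/(p-1)}\qquad(\xi\in\Gamma,\ r>0).
\end{equation}
It implies that $\kappa(x,r)\ge c\kappa_0$ whenever $r\ge2\delta(x)$. Let $\ell=1+\log(1/\kappa_0)$. We fix a number $N\in[\ell,1/\kappa_0]$ such that
\begin{equation}\label{eq:N}
\int_r^{e^Nr}\kappa(\xi,\rho)\,\frac{d\rho}{\rho}\ge1\qquad(\xi\in\Gamma,\ r>0).
\end{equation}
This is not an additional hypothesis, because $N=1/\kappa_0$ is always allowed. Finally, set
\begin{equation}\label{eq:tau}
\tau=\gamma\min\{N^{p-2},\ell^{p-2}\}=
\begin{cases}
\gamma N^{p-2} & \text{if } p\le2,\\
\gamma\,\ell^{p-2} & \text{if } p\ge2.
\end{cases}
\end{equation}

Conditions of the form \eqref{eq:CDC} imply Hardy's inequality, by results of Ancona \cite{Ancona}, Lewis \cite{Lewis}, Wannebo \cite{Wannebo} and, with weights, Mikkonen \cite{Mikkonen}. For that inequality the role of $\gamma$ is better understood. Chen, Xiao, Yang, Yuan and Zhang \cite{CXYYZ} proved a capacitary Hardy inequality with the sharp order $\gamma^2$ for $p=2$ and $w\equiv1$. Its extension by Hara \cite{HaraHardy} gives the order $\gamma^{p'}$ for all $p$. These integral inequalities do not provide supersolutions of prescribed size, and for $p>2$ the two problems have different answers (Remark \ref{rem:gap}).

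\section{Quasilinear elliptic operator}\label{sec:op}

We put $\A(x,z)=w(x)|z|^{p-2}z$ for $x\notin\Omega$. Equations and inequalities for $\LL$ are understood in the weak sense. The measures $\mu$ and $\nu$ appearing in them are always nonnegative and lie locally in the dual of $H^{1,p}_0$, so quasicontinuous Sobolev functions may be used as test functions.

We use freely the solvability of Dirichlet problems for coercive monotone operators and the comparison principle. For right-hand sides $f$ with $f/w$ bounded, we also use the local maximum estimate, the weak Harnack inequality, and continuity in the interior and at boundary points with an exterior cone. See \cite[Chapters 3, 6 and 21]{HKM} and \cite[\S4]{Hara}. If $V\ge0$ is lower semicontinuously regularized and $\LL V=\mu$ in $B(x,3r)$, then
\begin{equation}\label{eq:KM}
c\,\W\mu(x,r)\le V(x)\le C\Big(\inf_{B(x,r)}V+\W\mu(x,2r)\Big).
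\end{equation}
This is the estimate of Kilpel\"ainen and Mal\'y \cite{KM}. The weighted form is in \cite{Mikkonen} and \cite[Chapter 21]{HKM}.

\begin{lemma}\label{lem:flux}
Let $v\in H^{1,p}_{\loc}(O;w)\cap C(O)$ satisfy $\LL v=-f$ in $\{v<t\}$, where $f\ge0$ and $f/w$ is bounded. Put $\mu^t=f\mathbf 1_{\{v<t\}}\,dx$. Then
\[
\nu^t:=\LL\min\{v,t\}+\mu^t
\]
is a nonnegative measure in $O$, and it vanishes on $\{v<t\}$.
\end{lemma}

\begin{proof}
Test the equation with $\varphi\min\{1,j(t-v)_+\}$, where $0\le\varphi\in C_c^\infty(O)$. The term in which the second factor is differentiated is nonpositive. Drop it and let $j\to\infty$.
\end{proof}

We think of $\nu^t$ as the flux of $v$ through the level $t$.

\begin{lemma}\label{lem:mass}
If $|Z|\le t$ and $\LL Z\ge\nu-\mu$ in $B(x,r+h)$, then
\[
\nu(B(x,r))\le C\mu(B(x,r+h))+Ct^{p-1}h^{-p}w(B(x,r+h)).
\]
\end{lemma}

\begin{proof}
Let $\zeta$ be a cutoff function between the two balls. The test function $(t-Z)\zeta^p$ gives
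\[
t^{-1}\int|\nabla Z|^p\zeta^p\,dw\le C\int\zeta^p\,d\mu+Ct^{p-1}\int|\nabla\zeta|^p\,dw.
\]
Now test with $\zeta^p$ and use Young's inequality.
\end{proof}

\begin{lemma}\label{lem:capacity}
Let $B=B(x,r)$ and $\sigma=g\,dw$, where $g\ge0$ is bounded and vanishes outside $B$. If $\W\sigma(y,r/4)\le Y$ for $\sigma$-a.e.\ $y$, then
\[
\sigma(\{\varphi\ge1/2\})\le CY^{p-1}\int|\nabla\varphi|^p\,dw\qquad\text{for all }\varphi\in H^{1,p}_0(8B;w).
\]
\end{lemma}

\begin{proof}
We may restrict $\sigma$ to $\{\varphi\ge1/2\}$. Let $m$ be its total mass. A covering by balls of radius $r/8$ gives $m\le CY^{p-1}\CC(x,r)$. Let $V\in H^{1,p}_0(8B;w)$ solve $\LL V=\sigma$. For $y\in B$ and $k=\inf_{B(y,r/8)}V$, the test function $\min\{V,k\}$ gives $ck^p\CC(x,r)\le km$, so $k\le CY$. By \eqref{eq:KM}, $V\le CY$ holds $\sigma$-a.e. Hence $\int|\nabla V|^p\,dw\le CYm$, and
\[
m\le2\int\varphi\,d\sigma\le C(Ym)^{1/p'}\Big(\int|\nabla\varphi|^p\,dw\Big)^{1/p}.\qedhere
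\]
\end{proof}

\section{Regularity estimates}\label{sec:reg}

We need a boundary estimate in the style of Gariepy and Ziemer \cite{GZ} in which the right-hand side enters only through its potential at one point. The proof combines \eqref{eq:KM} with Moser's test functions.

\begin{lemma}\label{lem:onestep}
There is a structural $q>0$ with the following property. Let $B=B(x,r)$, and let $Z\in H^{1,p}_{\loc}(4B;w)\cap C(4B)$ satisfy $0\le Z\le t$, $Z=t$ on $4B\setminus\Omega$, and $\LL Z\ge\nu-\mu$. Let $E>0$ satisfy $E\ge Z(x)+\W\mu(x,4r)$, and put $M(\rho)=(\fint_{B(x,\rho)}|Z|^q\,dw)^{1/q}$. Then, for every $\theta>0$,
\begin{gather}
M(r)\le\theta M(2r)+C_\theta E,\label{eq:one1}\\
[\nu](x,r/4)+t\kappa(x,r/4)\le C(M(2r)+E).\label{eq:one2}
\end{gather}
\end{lemma}

\begin{proof}
Write $\CC=\CC(x,r)$, and note that $\mu(3B)\le CE^{p-1}\CC$. Let $k=C_1E$, where $C_1\ge2$ is a large structural constant. We first show that
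\begin{equation}\label{eq:portion}
w(\{Z<k\}\cap2B)\ge c\,w(2B).
\end{equation}
Put $z=(k-Z)_+$ and $\vartheta=w(\{z>0\}\cap2B)/w(2B)+C_1^{1-p}$. The argument of Lemma \ref{lem:flux} gives $\LL z\le\mu$. By Caccioppoli's inequality, $\int_B|\nabla z|^p\,dw\le C\vartheta k^p\CC$. Let $V\in z+H^{1,p}_0(B;w)$ solve $\LL V=\mu$; then $V\ge z$. Testing with $\varphi=\min\{V-z,k\}$ and using Young's inequality, we get
\[
\int_B|\nabla\varphi|^p\,dw\le C\int_B|\nabla z|^p\,dw+Ck\mu(B)\le C\vartheta k^p\CC.
\]
Since $\min\{V,k\}\le\varphi+z$, \eqref{eq:Sobolev} yields $\inf_{B/3}\min\{V,k\}\le C\vartheta^{1/p}k$. On the other hand, \eqref{eq:KM} gives
\[
k/2\le z(x)\le V(x)\le C\inf_{B/3}V+Ck/C_1.
\]
Thus $\vartheta\ge c$ for all large $C_1$, with $c$ independent of $C_1$. This proves \eqref{eq:portion}.

Let $\bar Z=Z+k$, and define $\bar M$ from $\bar Z$ as $M$ is defined from $Z$. For $\beta>0$ and a cutoff function $\zeta\in C_c^\infty(3B)$, the test function $\bar Z^{-\beta}\zeta^p$ gives
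\begin{equation}\label{eq:Moser}
\int|\nabla Z|^p\bar Z^{-1-\beta}\zeta^p\,dw\le C_\beta\int\bar Z^{p-1-\beta}|\nabla\zeta|^p\,dw+C_\beta k^{p-1-\beta}\CC.
\end{equation}
Take $\beta=p-1$. The Poincar\'e inequality and \eqref{eq:portion} show that $\fint_{2B}\log^p(\bar Z/k)\,dw\le C$.

Next fix $\beta\in(0,p-1)$ so small that $q:=\chi(p-1-\beta)\ge(1+\beta)(p-1)$. We apply \eqref{eq:Sobolev} and \eqref{eq:Moser}, split the integral at the level $\Lambda k$, and use H\"older's inequality. For every $\Lambda>1$ this gives
\[
\bar M(r)\le C\Big(\fint_{2B}\bar Z^{q/\chi}\,dw\Big)^{\chi/q}\le C\Lambda k+C(\log\Lambda)^{-p(\chi-1)/q}\bar M(2r).
\]
A large $\Lambda$ yields \eqref{eq:one1}.

By H\"older's inequality and \eqref{eq:Moser},
\[
\begin{split}
\fint_B|\nabla Z|^{p-1}\,dw
&\le\Big(\fint_B|\nabla Z|^p\bar Z^{-1-\beta}\,dw\Big)^{1/p'}\Big(\fint_B\bar Z^{(1+\beta)(p-1)}\,dw\Big)^{1/p}\\
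&\le Cr^{1-p}\bar M(2r)^{p-1}.
\end{split}
\]
Let $\zeta$ be a cutoff function between $B/2$ and $B$. The test functions $\zeta$ and $(t-Z)\zeta$ now give
\[
\nu(B/2)+t^{-1}\int_{B/2}|\nabla Z|^p\,dw\le C\bar M(2r)^{p-1}\CC.
\]
This bounds the first term in \eqref{eq:one2}. The bound for the second term is trivial if $t\le C\bar M(2r)$. Otherwise $\fint_{B/2}(t-Z)^p\,dw\ge ct^p$, and we apply \eqref{eq:Mazya} to $t-Z$.
\end{proof}

Put $d=12p'$. A \emph{gauge} is a positive function $\omega$ on $(0,\infty)$ such that
\[
(r/R)^d\le\omega(r)/\omega(R)\le(r/R)^{1/4}\qquad(r\le R).
\]
Once a center $x$ and a gauge $\omega$ have been chosen, we write
\[
\|F\|_b=\sup_{0<r\le b}\frac{F(x,r)}{\omega(r)}.
\]

\begin{lemma}\label{lem:growth}
Let $Z$ be a continuous function in $H^{1,p}_{\loc}(B(x,4b);w)$ such that $Z(x)=0$, $|Z|\le t$, $Z=t$ outside $\Omega$, and $\LL Z\ge\nu-\mu$. Put $o(x,r)=\sup_{B(x,r)}Z_-$. Then, for every gauge $\omega$,
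\[
\|[\nu]\|_{3b}+t\|\kappa\|_{3b}\le C\Big(\|o\|_b+\|[\mu]\|_{4b}+\frac{t}{\omega(b)}\Big).
\]
\end{lemma}

\begin{proof}
Let $K$ be the sum in parentheses. For $r\le b/4$, Lemma \ref{lem:onestep} applies to $Z+o(x,4r)$ with $E=CK\omega(r)$. Let $M(r)$ be the $L^q$ mean of $|Z|$ over $B(x,r)$. Taking $\theta$ small in \eqref{eq:one1}, we obtain
\[
\frac{M(r)}{\omega(r)}\le\frac12\,\frac{M(2r)}{\omega(2r)}+CK\qquad(r\le b/4).
\]
On $[b/4,b]$ we have $M\le t\le CK\omega$. By iteration, $M\le CK\omega$ on $(0,b]$. Now \eqref{eq:one2} gives the assertion for radii up to $b/16$. For larger radii use Lemma \ref{lem:mass} and $\kappa\le1$.
\end{proof}

\section{Construction of strong barriers}\label{sec:barriers}

\begin{theorem}\label{thm:main}
There are structural constants $c_1,c_2>0$ with the following property. Let $\Gamma\subset\partial\Omega$ be a nonempty closed set satisfying \eqref{eq:CDC}, and let $N$ and $\tau$ be as in \eqref{eq:N} and \eqref{eq:tau}. Then, for every $0<\alpha\le\alpha_0:=c_1/N$, there exists $s_\Gamma\in H^{1,p}_{\loc}(\Omega;w)\cap C(\Omega)$ such that
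\[
\LL s_\Gamma\ge c_2\,\alpha^{p-1}\tau\,\frac{s_\Gamma^{p-1}}{\delta^p}\,w
\qquad\text{and}\qquad
\delta^\alpha\le s_\Gamma\le2^{\alpha/\alpha_0}\delta^\alpha\qquad\text{in }\Omega.
\]
In particular, the choice $N=\gamma^{-1/(p-1)}$ gives \eqref{eq:intro} for all $0<\alpha\le c_1\gamma^{1/(p-1)}$.
\end{theorem}

We first reduce the theorem to an a priori bound. Let $\alpha>0$ and $\eta\ge0$, and let $G\Subset\Omega$ be the interior of a finite union of closed dyadic cubes. Let $u\in H^{1,p}_0(G;w)\cap C(\R^n)$ vanish outside $G$. We call $u$ an \emph{$(\alpha,\eta)$-solution} if
\[
\LL u=f_{\alpha,\eta}:=(\eta\alpha)^{p-1}\tau\,\delta^{\alpha(p-1)-p}w\qquad\text{in } U:=\{u>\delta^\alpha\}.
\]

\begin{lemma}\label{lem:reduction}
Suppose that every $(\alpha,\eta)$-solution satisfies $u\le2\delta^\alpha$. Then there is $s\in H^{1,p}_{\loc}(\Omega;w)\cap C(\Omega)$ with $\LL s\ge f_{\alpha,\eta}$ and $\delta^\alpha\le s\le2\delta^\alpha$.
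\end{lemma}

\begin{proof}
Exhaust $\Omega$ by an increasing sequence of sets $G_j$ as above. Let $u_j\in H^{1,p}_0(G_j;w)$ solve the monotone problem
\[
\LL u_j=f_{\alpha,\eta}+j(\delta^\alpha-u_j)_+^{p-1}w\quad\text{in }G_j.
\]
Then $u_j\ge0$, so the right-hand side is a bounded multiple of $w$, and $u_j$ is continuous up to the boundary. Thus $u_j$ is an $(\alpha,\eta)$-solution. By comparison and the hypothesis, $u_j\le u_{j+1}\le2\delta^\alpha$.

The limit $s$ is a locally bounded $\A$-superharmonic function, hence a regularized supersolution \cite[Chapter 7]{HKM}. Moreover $\LL u_j\to\LL s$ weakly; see \cite{TW} or the proof of \cite[Theorem 3.75]{HKM}. Therefore $\LL s\ge f_{\alpha,\eta}$. The measures $\LL u_j$ have locally bounded mass, which forces $s\ge\delta^\alpha$.

It remains to prove upper semicontinuity. Let $x\in\Omega$ and $k>s(x)$. Near $x$ we have $\delta^\alpha<k$, and so $\LL(u_j-k)_+\le f_{\alpha,\eta}$ there. The local maximum estimate gives, after letting $j\to\infty$,
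\[
\sup_{B(x,r/2)}(s-k)_+\le C\Big(\fint_{B(x,r)}(s-k)_+^p\,dw\Big)^{1/p}+O(r^{p'}).
\]
The right-hand side tends to zero with $r$, by the local boundedness of $s$ and the weak Harnack inequality for $s-\inf_{B(x,2r)}s$. Hence $\limsup_{y\to x}s(y)\le k$.
\end{proof}

The a priori bound uses a regularized Wiener sum. Define
\[
\tilde\kappa(x,r)=\sup_{y\in\R^n}\Big(1-\frac{|x-y|}{r}\Big)_+\kappa(y,r),\qquad
J(x,r)=\sum_{j\in\Z,\ 2^j\le r}\tilde\kappa(x,2^j).
\]
Then $\kappa(x,r)\le\tilde\kappa(x,r)\le\min\{1,C\kappa(x,2r)\}$, and $J(\cdot,r)$ is finite and continuous in $\Omega$. If $\xi\in\Gamma$ is nearest to $x$ and $2^j\ge2\delta(x)$, then
\[
\tilde\kappa(x,2^j)\ge\tfrac12\kappa(\xi,2^j)\ge c\int_{2^{j-1}}^{2^j}\kappa(\xi,\rho)\,\frac{d\rho}{\rho}.
\]
Hence \eqref{eq:N} gives a structural $c_0\in(0,1/3]$ such that
\begin{equation}\label{eq:Jlower}
J(x,r)\ge c_0\Big(\frac1N\log\frac{r}{\delta(x)}-3\Big)\qquad(x\in\Omega,\ r>0).
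\end{equation}

Where $J$ is bounded, the volume of a boundary layer is controlled by capacity.

\begin{lemma}\label{lem:packing}
For $0<a\le r$ and $T\ge0$, let $\sigma$ be the restriction of $\gamma a^{-p}\,dw$ to
\[
H=\{y\in B(x,r):\delta(y)\le a,\ J(y,2r)\le T\}.
\]
Then $[\sigma](x,r)\le C_T\,\kappa(x,4r)$.
\end{lemma}

\begin{proof}
Fix $a$ and $R>a$. Let $X(T)$ be the best constant in the assertion over all $x$ and all $r\in[a,R]$. It is finite, because $\kappa(x,4r)\ge c\kappa_0$ when $H\ne\emptyset$. Put $X(T)=0$ for $T<0$.

Suppose that $H\ne\emptyset$. Take a Lipschitz function $\varphi$, supported in $B(x,8r)$ and equal to $1$ on $\cl{B(x,4r)}\setminus\Omega$, with $\int|\nabla\varphi|^p\,dw\le C\kappa(x,4r)^{p-1}\CC(x,r)$. Let $\{\xi_i\}$ be a maximal $a$-separated subset of $\Gamma\cap\cl{B(x,2r)}$. The balls $B(\xi_i,2a)$ cover $H$ and have bounded overlap. Applying \eqref{eq:Mazya} and \eqref{eq:CDC} on each of them, we get $\int|1-\varphi|^p\,d\sigma\le C\int|\nabla\varphi|^p\,dw$. Together with Lemma \ref{lem:capacity}, this gives
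\[
[\sigma](x,r)\le C(1+Y)\kappa(x,4r),\qquad Y:=\sup_{y\in H}\W\sigma(y,r/4).
\]

For $y\in H$ we have
\[
\W\sigma(y,r/4)\le C+C\sum_{a\le2^j\le r/2}[\sigma](y,2^j).
\]
Each term of the sum is at most $X(T)\kappa(y,2^{j+2})$. Put $\Sigma_j=\sum_{2^j\le2^i\le r/2}\kappa(y,2^{i+2})$, so that $\Sigma_j\le T$, and let $\theta>0$. The terms with $\Sigma_j\le\theta$ contribute at most $\theta X(T)$.

Suppose that $\Sigma_j>\theta$ and $z\in H\cap B(y,2^j)$. For $i\ge j$ we have $\tilde\kappa(z,2^{i+2})\ge\frac12\kappa(y,2^{i+2})$, and therefore $J(z,2^{j+1})\le T-\theta/2$. Thus $[\sigma](y,2^j)\le X(T-\theta/2)\kappa(y,2^{j+2})$. Altogether,
\[
X(T)\le C\big(1+\theta X(T)+TX(T-\theta/2)\big).
\]
Choose $\theta=1/(2C)$ and iterate. The resulting bound is independent of $a$ and $R$.
\end{proof}

\begin{proposition}\label{prop:apriori}
There are structural $c_3,\eta_0>0$ with the following property. Let $\alpha=c_3/N$. Suppose that $p\ne2$ and $0\le\eta\le\eta_0$, or that $p=2$ and $\eta=0$. Then every $(\alpha,\eta)$-solution satisfies $u\le2\delta^\alpha$.
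\end{proposition}

\begin{proof}
Let $\alpha=\epsilon c_0/(4N)$, where $\epsilon\in(0,1)$ is small. It will be fixed in Step 1, and until then the constants do not depend on it. Define
\[
\Psi(x)=\delta(x)^\alpha+\alpha\int_{\delta(x)}^\infty e^{-\epsilon J(x,r)}r^{\alpha-1}\,dr\qquad(x\in\Omega).
\]
By \eqref{eq:Jlower}, $e^{-\epsilon J(x,r)}\le e\,(r/\delta(x))^{-4\alpha}$. So $\Psi$ is continuous and $\delta^\alpha\le\Psi\le2\delta^\alpha$. We show that $u\le\Psi$.

Suppose, to the contrary, that $u-\Psi$ has a positive maximum at $x_0\in G$. Put $\delta_0=\delta(x_0)$ and $v=(u(x_0)-u)/\alpha$. Then $v(x_0)=0$,
\begin{equation}\label{eq:v}
\LL v=-\eta^{p-1}\tau\,\delta^{\alpha(p-1)-p}w\quad\text{in }U,
\end{equation}
and
\begin{equation}\label{eq:contact}
\alpha v\ge\Psi(x_0)-\Psi\ \text{ in }U,\qquad \alpha v\ge\Psi(x_0)-\delta^\alpha\ \text{ in }\R^n\setminus U.
\end{equation}
The second inequality is the first one with $J(x,\cdot)$ replaced by $+\infty$. In \eqref{eq:lower} and \eqref{eq:level} below, we read $J(x,\cdot)$ in this way when $x\notin U$.

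\medskip
\emph{Step 1: the contact point.}
The supremum of $\kappa(x_0,r)r^{-1/2}$ over $r>0$ is positive and finite. Choose $r_0$ so that, with $\kappa_1=\kappa(x_0,r_0)$,
\[
\kappa(x_0,r)\le2\pi(r)\quad(r>0),\qquad\text{where }\pi(r):=\kappa_1(r/r_0)^{1/2}.
\]
The problem is invariant under dilations by powers of $2$. We may therefore assume that $1\le\epsilon\kappa_1/r_0<2$. Then $r_0\le\kappa_1\le1$ and $\epsilon\pi(r)\le(2\epsilon r)^{1/2}$. At the center $x_0$ we use the gauge
\[
\omega(r)=\kappa_1\max\{(r/r_0)^{1/4},\,r/r_0\}\ge r/\epsilon.
\]
Since $\tilde\kappa(x_0,r)\le\min\{1,C\pi(r)\}$, we have $J(x_0,r)\le C\log(1+\pi(r))$. For small $\epsilon$ this gives
\begin{equation}\label{eq:expJ}
e^{\epsilon J(x_0,r)}\le1+C\epsilon\pi(r)\qquad(r>0).
\end{equation}
Put
\[
g(r)=e^{-\epsilon J(x_0,r)}r^\alpha,\qquad D(\rho)=\int_{\delta_0+\rho}^\infty g(r)\,\frac{dr}{r},\qquad D=D(8).
\]
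As $J(x_0,2r)\le J(x_0,r)+1$, we have $g\simeq g(r)$ on $[r,2r]$. In particular $D(\rho)\ge cg(\delta_0+\rho)$.

We claim that, for $|x-x_0|\le\rho\le8$,
\begin{equation}\label{eq:lower}
v(x)\ge D(\rho)\big(1-e^{-\epsilon J(x,\rho)}-C\epsilon\pi(\rho)\big)+\int_{\delta(x)}^{\delta_0+\rho}\big(1-e^{-\epsilon J(x,r)}\big)r^{\alpha-1}\,dr.
\end{equation}
Indeed, by \eqref{eq:contact}, $v(x)$ is at least the last integral in \eqref{eq:lower} plus
\begin{equation}\label{eq:two}
\int_{\delta_0+\rho}^\infty\big(e^{-\epsilon J(x_0,r)}-e^{-\epsilon J(x,r)}\big)r^{\alpha-1}\,dr
-\int_{\delta_0}^{\delta_0+\rho}\big(1-e^{-\epsilon J(x_0,r)}\big)r^{\alpha-1}\,dr.
\end{equation}
The definition of $\tilde\kappa$ gives $\tilde\kappa(x,2^j)\ge\tilde\kappa(x_0,2^j)-C\rho2^{-j}\pi(2^j)$. Summing over $\rho<2^j\le r$, we get
\[
J(x,r)\ge J(x_0,r)+J(x,\rho)-C\pi(\rho)\qquad(r\ge\rho).
\]
So the first integral in \eqref{eq:two} is at least the first term on the right of \eqref{eq:lower}. Next, $g\le Cg(\delta_0+\rho)$ on $[\delta_0,\delta_0+\rho]$. This is clear if $\delta_0\ge8$, and follows from \eqref{eq:expJ} otherwise. By \eqref{eq:expJ}, the second integral in \eqref{eq:two} is thus at most
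\[
C\epsilon\int_{\delta_0}^{\delta_0+\rho}g(r)\pi(r)\,\frac{dr}{r}\le C\epsilon D(\rho)\pi(\rho).
\]
This proves \eqref{eq:lower}.

If $\delta_0\ge16$, then $D(\rho)\le CD$ for $\rho\le8$, and $D\ge cg(\delta_0)\ge c\delta_0^{\alpha-1}$ by \eqref{eq:expJ}. If $\delta_0<16$, then \eqref{eq:expJ} shows that $g\ge c$ on $[24,48/r_0]$. Hence
\begin{equation}\label{eq:Dlower}
D\ge c\log(2/r_0)\ge c\log(2/\kappa_1)\qquad(\delta_0<16),
\end{equation}
and also $D(\rho)\le D+C\log(24/\rho)$. In both cases $D(\rho)\le CD(1+\log_+(r_0/\rho))$. So \eqref{eq:lower} gives
\[
\sup_{B(x_0,\rho)}v_-\le C\epsilon D\,\omega(\rho)\qquad(\rho\le8).
\]

Let $B^*=B(x_0,8)$ and $t_1=D/2$. Take $\epsilon$ so small that $C\epsilon\pi(8)\le1/4$ in \eqref{eq:lower}. Then $v\ge-D/4$ in $B^*$ and $v\ge3D/4$ in $B^*\setminus U$. Let $\mu=\mu^{t_1}$ and $\nu=\nu^{t_1}$ be the measures in $B^*$ given by \eqref{eq:v} and Lemma \ref{lem:flux}. We apply Lemma \ref{lem:growth} to $\min\{v,t_1\}$ with $b=1$. Since $\kappa(x_0,r_0)=\omega(r_0)$, we obtain $\|[\nu]\|_3+t_1\le C(\epsilon t_1+\|[\mu]\|_4)$. We now fix $\epsilon$ as a small structural constant, and get
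\begin{equation}\label{eq:star}
t_1+\|[\nu]\|_3\le C\|[\mu]\|_4.
\end{equation}
The left-hand side is finite, because $\nu$ vanishes near $x_0$. For small $\eta$ we shall prove
\begin{equation}\label{eq:goal}
\|[\mu]\|_4\le C\eta\,(t_1+\|[\nu]\|_3),
\end{equation}
which contradicts \eqref{eq:star}.

This is trivial if $\eta=0$. By \eqref{eq:tau},
\begin{equation}\label{eq:taubounds}
N\tau/\gamma\le N^{p-1},\qquad \ell\tau/\gamma\le\ell^{p-1},\qquad \tau^{1/(p-1)}\le\ell\kappa_0\le1.
\end{equation}
If $\delta_0\ge16$, then $[\mu](x_0,r)\le C\eta\delta_0^{\alpha-1}r\le C\eta t_1\omega(r)$ for $r\le4$, which is \eqref{eq:goal}. From now on, $p\ne2$ and $\delta_0<16$.

\medskip
\emph{Step 2: cells and layers.}
A pair $(x,b)$ is a \emph{cell} if either $(x,b)=(x_0,1)$, or $0<\delta(x)\le b<1$ and $B(x,8b)\subset B^*$. Its level is
\[
t_b=\frac12\Big(D+\int_{8b}^8r^{\alpha-1}\,dr\Big).
\]
For $z\in B(x,7b)$, \eqref{eq:lower} with $\rho=8$ gives
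\begin{equation}\label{eq:level}
v(z)\ge t_b\big(\tfrac32-2e^{-\epsilon J(z,8b)}\big).
\end{equation}
Thus $v(z)\le t_b$ implies that $z\in U$ and $J(z,8b)\le2/\epsilon$. In particular, Lemma \ref{lem:flux} defines $\mu_b=\mu^{t_b}$ and $\nu_b=\nu^{t_b}$ in $B(x,7b)$.

For $m\in\Z$, let $\mu_{b,m}$ be the restriction of $\mu_b$ to the layer
\[
S_m=\{z\in B(x,6b):v(z)<t_b,\ 2^{-m-1}b<\delta(z)\le2^{-m}b\}.
\]
By \eqref{eq:Jlower}, $S_m$ is empty unless $-5\le m\le CN$. By \eqref{eq:v} and Lemma \ref{lem:packing}, for every $z$ and every $r\le4b$,
\begin{equation}\label{eq:layer}
[\mu_{b,m}](z,r)\le C\eta b^\alpha(\tau/\gamma)^{1/(p-1)}\times
\begin{cases}
\kappa(z,4r) & \text{if } r\ge2^{-m}b,\\
\kappa_0\,2^mr/b & \text{if } r\le2^{-m}b.
\end{cases}
\end{equation}
The quantity $[\,\cdot\,]^{p-1}$ is additive in the measure. So \eqref{eq:layer} and \eqref{eq:taubounds} give the crude bound
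\begin{equation}\label{eq:crude}
\Big[\sum_m\mu_{b,m}\Big](z,r)\le C\eta b^\alpha N\qquad(r\le4b).
\end{equation}
Also, directly from \eqref{eq:v} and \eqref{eq:taubounds},
\begin{equation}\label{eq:local}
[\mu_b](x,r)\le C\eta b^\alpha\ell\kappa_0\,r/\delta(x)\qquad(r\le\min\{\delta(x)/2,b\}).
\end{equation}

Let $m_0=M+\ell/(2p')$, where $M\ge6$ will be chosen later. Since $d=12p'$,
\begin{equation}\label{eq:m0}
\kappa_0\,2^{dm_0/2}\ge2^M\kappa_0\,8^\ell\ge2^M/\kappa_0\ge2^MN.
\end{equation}
We call a layer \emph{deep} if $m>m_0$, and \emph{shallow} otherwise. Put $\mu_b'=\sum_{m>m_0}\mu_{b,m}$.

For $y\in\Omega$, let $\omega_y$ be the least multiple of $r\mapsto\max\{r/\delta(y),(r/\delta(y))^d\}$ that dominates $\kappa(y,\cdot)$. It is a gauge, and $\omega_y(\delta(y))\ge c\kappa_0$. The following flux estimate is the core of the proof.

\medskip
\noindent\textbf{Claim.} \emph{There are structural $M$ and $c_*>0$ such that the following holds for small $\eta$. For every cell $(x,b)$, every $m>m_0$ and every $y\in S_m$, there is $0<r_y\le4\cdot2^{-m/2}b$ with}
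\[
[\nu_b](y,r_y)\ge c_*\,mb^\alpha\,\omega_y(r_y).
\]

\noindent Below, constants that multiply $\eta$ may depend on $M$ and $c_*$. The other constants do not.

\medskip
\emph{Step 3: consequences of the Claim.}
Suppose that the Claim holds for one cell $(x,b)$. For $m>m_0$, $y\in S_m$ and $r\le4b$, the last factor in \eqref{eq:layer} at $z=y$ is at most $C\omega_y(r)$. Therefore
\begin{equation}\label{eq:domination}
[\mu_{b,m}](y,r)\le\lambda_m\frac{\omega_y(r)}{\omega_y(r_y)}[\nu_b](y,r_y),\qquad
\lambda_m:=\frac{C\eta}{m}\Big(\frac{\tau}{\gamma}\Big)^{1/(p-1)}.
\end{equation}
Take $r=5r_y$. The $5r$-covering lemma gives, for Borel sets $H\subset S_m$,
\begin{equation}\label{eq:Vitali}
\mu_{b,m}(H)\le C\lambda_m^{p-1}\,\nu_b\Big(\bigcup_{y\in H}B(y,r_y)\Big).
\end{equation}
The sum of $m^{1-p}$ over $m_0<m\le CN$ is at most $CN^{2-p}$ if $p<2$, and at most $C\ell^{2-p}$ if $p>2$. By the definition \eqref{eq:tau} of $\tau$,
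\begin{equation}\label{eq:sum}
\sum_{m_0<m\le CN}\lambda_m^{p-1}\le C\eta^{p-1}.
\end{equation}

We deduce that, for the center $x$ and any gauge $\hat\omega$,
\begin{equation}\label{eq:deep}
[\mu_b'](x,r)\le C\eta\,\|[\nu_b]\|_{3b}\,\hat\omega(r)\qquad(\delta(x)/2\le r\le b).
\end{equation}
Fix $m>m_0$. If $r_y\le2r$ for all $y\in S_m\cap B(x,r)$, then \eqref{eq:Vitali} gives $[\mu_{b,m}](x,r)\le C\lambda_m[\nu_b](x,3r)$. Otherwise, take such a $y$ with $r_y>2r$. Since $\delta(y)\le3r$, we have $\omega_y(2r)\le C(r/r_y)^d\omega_y(r_y)$. So \eqref{eq:domination} gives
\[
[\mu_{b,m}](x,r)\le C[\mu_{b,m}](y,2r)\le C\lambda_m(r/r_y)^d[\nu_b](x,2r_y).
\]
In both cases $[\mu_{b,m}](x,r)\le C\lambda_m\|[\nu_b]\|_{3b}\,\hat\omega(r)$. Now \eqref{eq:sum} yields \eqref{eq:deep}.

\medskip
\emph{Step 4: proof of the Claim.}
If $b<\min_{\cl G}\delta$, then all deep layers are empty. By induction, we may therefore assume the Claim for all cells of size at most $b/8$.

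Let $m>m_0$, $y\in S_m$ and $b'=2^{-m/2}b\le b/8$. Then $\delta(y)\le2^{-m/2}b'$ and $B(y,8b')\subset B(x,7b)$, so $(y,b')$ is a cell. Since $m\alpha\le C$,
\[
t:=t_{b'}-t_b\ge c\,mb^\alpha\ge c\,\ell b^\alpha.
\]
In this step, norms refer to the center $y$ and the gauge $\omega_y$. By \eqref{eq:m0}, $\omega_y(b')\ge c2^MN$. For large $M$ this exceeds $2$, and then $\|\kappa\|_{3b'}=1$ by the minimality of $\omega_y$.

We first check that
\begin{equation}\label{eq:inner}
\|[\mu_{b'}]\|_{4b'}\le C\eta\,(t+\|[\nu_{b'}]\|_{3b'}).
\end{equation}
For $r\le\delta(y)/2$ the required bound follows from \eqref{eq:local}, and for $b'\le r\le4b'$ from \eqref{eq:crude}. Let $\delta(y)/2\le r\le b'$. The deep layers of $(y,b')$ are covered by \eqref{eq:deep} and the induction hypothesis. There are at most $C_M\ell$ shallow layers, and for each of them the last factor in \eqref{eq:layer} is at most $C\omega_y(r)$. By \eqref{eq:taubounds}, they contribute at most $C\eta b^\alpha\ell\,\omega_y(r)\le C\eta t\,\omega_y(r)$. This proves \eqref{eq:inner}.

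In $B(y,4b')$ consider
\[
Z=\min\{v,t_{b'}\}-\min\{v,t_b\}.
\]
We have $0\le Z\le t$, $Z(y)=0$, and $Z=t$ outside $U$. Since $\nabla Z=\mathbf 1_{\{t_b\le v<t_{b'}\}}\nabla v$ a.e.,
\[
\LL Z=(\nu_{b'}-\mu_{b'})-(\nu_b-\mu_b)\ge\nu_{b'}-(\mu_{b'}+\nu_b).
\]
Lemma \ref{lem:growth} and \eqref{eq:inner} give
\[
\|[\nu_{b'}]\|_{3b'}+t\le C\eta\,(t+\|[\nu_{b'}]\|_{3b'})+C\|[\nu_b]\|_{4b'}+C2^{-M}t.
\]
The left-hand side is finite, because $\nu_{b'}$ vanishes near $y$. Choose $M$ large and then $\eta$ small. We obtain $\|[\nu_b]\|_{4b'}\ge ct\ge c'mb^\alpha$, where $c'$ is structural and independent of $c_*$. The Claim follows with $c_*=c'/2$.

\medskip
\emph{Step 5: proof of \eqref{eq:goal}.}
We return to the cell $(x_0,1)$ and the gauge $\omega$. By \eqref{eq:Dlower}, $t_1\ge c$. By \eqref{eq:taubounds}, $(\tau2^{pm_0})^{1/(p-1)}\le C_M\ell\kappa_0^{1/2}\le C_M$. Hence
\begin{equation}\label{eq:shallow}
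\mu\le C\eta^{p-1}\,dw\quad\text{on the shallow layers}.
\end{equation}
Since $\omega(r)\ge r$, \eqref{eq:shallow} and \eqref{eq:deep} give the bound required in \eqref{eq:goal} for $\delta_0/2\le r\le1$.

For $r\le\min\{\delta_0/2,1\}$ we use \eqref{eq:local}. As $\omega(r)/r$ is nonincreasing, it suffices to show that $\ell\kappa_0\le Ct_1\omega(\delta_0)$. We have $\pi(\delta_0)\ge c\kappa(x_0,2\delta_0)\ge c\kappa_0$ and $\omega\ge\max\{\pi,(\kappa_1\pi)^{1/2}\}$. If $\kappa_1\le\kappa_0^{1/2}$, then $t_1\ge c\ell$ by \eqref{eq:Dlower}, and we are done. Otherwise $\omega(\delta_0)\ge c\kappa_0^{3/4}\ge c\ell\kappa_0$.

It remains to treat $1\le r\le4$. Put $I(r)=\mu(B(x_0,r))/(t_1^{p-1}w(B^*))$. We claim that
\[
I(r)\le C\eta^{p-1}\big(I(r+2h)+h^{-dp}\big)\qquad(4\le r<r+2h\le5).
\]
If $h\ge4\cdot2^{-m_0/2}$, then $\mu_1'(B(x_0,r))\le C\eta^{p-1}\nu(B(x_0,r+h))$ by \eqref{eq:Vitali} and \eqref{eq:sum}. The inequality then follows from Lemma \ref{lem:mass} and \eqref{eq:shallow}. For smaller $h$, \eqref{eq:m0} gives $N\le Ch^{-d}$, and the inequality follows from \eqref{eq:crude}.

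Once $C\eta^{p-1}\le1/2$, the standard iteration lemma \cite[Lemma 6.1]{Giusti} yields $I(4)\le C\eta^{p-1}$. Thus $[\mu](x_0,r)\le C\eta t_1\omega(r)$ for $1\le r\le4$. This proves \eqref{eq:goal}, and with it the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first verify the hypothesis of Lemma \ref{lem:reduction} for some $\alpha_0=c_1/N$ and some structural $\eta>0$. For $p\ne2$ this is Proposition \ref{prop:apriori}.

Let $p=2$, so that $\tau=\gamma$. Put $\alpha_0=c_3/(2N)$, and let $u$ be an $(\alpha_0,\eta)$-solution. We may assume that $\LL$ is linear. Indeed, where $\nabla u\ne0$, write
\[
\A(x,\nabla u)=w|\nabla u|(ae+e^\perp),\qquad e=\nabla u/|\nabla u|,\quad e^\perp\cdot e=0.
\]
Consider the matrix $w(aI+e^\perp\otimes e-e\otimes e^\perp)$ at these points, and $wI$ elsewhere. It satisfies \eqref{eq:A1}--\eqref{eq:A3} with the same $L$, and it maps $\nabla u$ to $\A(x,\nabla u)$.

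For this linear operator, Proposition \ref{prop:apriori} with $\eta=0$ and Lemma \ref{lem:reduction} give a supersolution $s_0$ with $\delta^{2\alpha_0}\le s_0\le2\delta^{2\alpha_0}$. For $k\in\Z$, let $V_k\in H^{1,2}_0(G;w)$ solve
\[
\LL V_k=4^{-k}\mathbf 1_{\{2^{k-1}<\delta\le2^k\}}w\quad\text{in }G,
\]
and extend it by zero. Only finitely many $V_k$ are nonzero. The maximum $t$ of $V_k$ is attained at a point $x$ with $\delta(x)\le2^k$. By Lemma \ref{lem:flux}, $\LL(t-V_k)\ge-4^{-k}w$ in $\R^n$. Apply Lemma \ref{lem:growth} to $t-V_k$ with $\omega(r)=r^2$, and let $b\to\infty$. This gives $t\kappa(x,2^{k+1})\le C$, so $\gamma V_k\le C$. Comparison with $s_0$ in $G\cap\{\delta<2^{k-1}\}$ improves this to
\[
\gamma V_k\le C\min\{1,(2^{-k}\delta)^{2\alpha_0}\}.
\]
Hence $\Theta=s_0^{1/2}+4\eta\alpha_0\gamma\sum_k2^{k\alpha_0}V_k$ satisfies
\[
\LL\Theta\ge f_{\alpha_0,\eta},\qquad \delta^{\alpha_0}\le\Theta\le(\sqrt2+C\eta)\delta^{\alpha_0}\qquad\text{in }G.
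\]
Since $\{u>\Theta\}\subset U$, comparison gives $u\le\Theta\le2\delta^{\alpha_0}$ for small $\eta$.

For every $p$, Lemma \ref{lem:reduction} now gives $s$ with $\delta^{\alpha_0}\le s\le2\delta^{\alpha_0}$ and
\[
\LL s\ge(\eta\alpha_0/2)^{p-1}\tau\,s^{p-1}\delta^{-p}w.
\]
Let $\theta=\alpha/\alpha_0\in(0,1]$. By \eqref{eq:A3} and the concavity of $t\mapsto t^\theta$, we have $\LL(s^\theta)\ge(\theta s^{\theta-1})^{p-1}\LL s$. Thus $s_\Gamma=s^\theta$ satisfies the assertion with $c_2=(\eta/2)^{p-1}$.
\end{proof}

\begin{corollary}\label{cor:Hardy}
Under the hypotheses of Theorem \ref{thm:main},
\[
cN^{1-p}\tau\int_\Omega\frac{|\varphi|^p}{\delta^p}\,dw\le\int_\Omega|\nabla\varphi|^p\,dw\qquad(\varphi\in C_c^\infty(\Omega)).
\]
For $p\le2$ the constant is $c\gamma/N\ge c\gamma^{p'}$.
\end{corollary}

\begin{proof}
Let $z>0$ be continuous with $\LL z\ge f\ge0$. The test function $|\varphi|^pz^{1-p}$ and Young's inequality give the Picone-type estimate (cf.\ \cite{AH})
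\begin{equation}\label{eq:Picone}
\int|\varphi|^p|\nabla\log z|^p\,dw+\int|\varphi|^pz^{1-p}f\,dx\le C\int|\nabla\varphi|^p\,dw.
\end{equation}
Apply it to $z=s_\Gamma$ with $\alpha=\alpha_0$.
\end{proof}

\section{Optimality of the constants}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
Let $w\equiv1$, $1<p<n$, $0<\gamma\le1$ and $\ell\le N\le1/\kappa_0$. There is a bounded open set $\Omega$ such that, for $\Gamma=\partial\Omega$,
\begin{enumerate}
\item \eqref{eq:CDC} holds with $c\gamma$ in place of $\gamma$, and \eqref{eq:N} with $CN$ in place of $N$;
\item for every $\A$ satisfying \eqref{eq:A1}--\eqref{eq:A3}, the exponent and the constant of every strong barrier satisfy
\[
\alpha\le C/N\qquad\text{and}\qquad c_H\le C\alpha^{p-1}\tau.
\]
\end{enumerate}
The constant $C$ does not depend on the bounds for $s/\delta^\alpha$.
\end{theorem}

\begin{proof}
For each $N'\in[\ell,N]$ we construct a Cantor set $K(N')$ that forces
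\begin{equation}\label{eq:forced}
\alpha\le C/N'\qquad\text{and}\qquad c_H\le C\alpha^{p-1}\gamma(N')^{p-2}.
\end{equation}
The set $\Omega$ is a ball of structural radius from which copies of $K(\ell)$ and $K(N)$ are removed. The copies are placed in unit cubes at distance at least $1$ from each other and from the sphere. Assertion (2) then follows from \eqref{eq:forced} and \eqref{eq:tau}.

\medskip
\emph{Construction.}
Fix $\theta\in(0,1/2)$ with $2^n\theta^{n-p}>1$, and start from a closed unit cube $Q_0$. A cube of generation $k$ has side $\theta^k$ and has $n_k\in\{1,2^n\}$ children. These are concentric with the cube itself or with its $2^n$ dyadic subcubes, respectively. Let $K(N')$ be the limit set, and put
\[
a_k=n_0\cdots n_{k-1}\,\theta^{k(n-p)},\qquad a_0=1.
\]
At each step we may multiply $a_k$ either by a fixed factor larger than $1$ or by a fixed factor smaller than $1$. First increase $a_k$ until it reaches $2/\gamma$. Then keep it in $[2/\gamma,C/\gamma]$ for $\lceil N'\rceil+3$ steps. Then decrease it for as long as it stays at least $2$. Let $P$ be the number of steps used, and repeat these choices of $n_k$ with period $P$. Since $\ell\le N'\le1/\kappa_0$, we have $P\simeq N'$ and
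\begin{equation}\label{eq:ak}
2\le a_P\le C,\quad \max_{k\le P}a_k\le\frac C\gamma,\quad
\sum_{k=0}^\infty a_k^{-1/(p-1)}\le C,\quad \sum_{k=1}^{P-2}a_k\ge\frac{N'}{\gamma}.
\end{equation}

\medskip
\emph{Capacity density.}
Let $Q$ have generation $k$, and let $\xi\in K(N')\cap Q$. Let $\sigma$ be normalized Lebesgue measure on the descendants of $Q$ of a large generation $j$. For $k\le i\le j$, a ball of radius $\theta^i$ meets at most $C$ cubes of generation $i$. Hence $[\sigma](y,\theta^i)^{p-1}\le C\theta^{-k(n-p)}a_k/a_i$. Below the radius $\theta^j$, this bound decays geometrically. Lemma \ref{lem:capacity} gives, as $j\to\infty$,
\[
\kappa(\xi,2\sqrt n\,\theta^k)\ge c\Big(\sum_{i\ge k}(a_k/a_i)^{1/(p-1)}\Big)^{-1}.
\]
By \eqref{eq:ak} and periodicity, the right-hand side is always at least $c\kappa_0$, and it is at least $c$ when $P$ divides $k$. For large radii, and at points of the outer sphere, $\kappa\ge c$. This proves (1).

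\medskip
\emph{An estimate over one period.}
The \emph{shell} of a cube is its interior with its children removed. Shells are connected Lipschitz domains of only two shapes, and $\delta\simeq\theta^k$ on a shell of generation $k$. Fix a cube $Q$ of generation $iP$ and rescale it to unit size. Let $\Sigma_j$ be the union of the shells of generation $iP+j$ in $Q$.

Let $z>0$ be continuous and satisfy $\LL z\ge F\delta^{-p}$, with a constant $F\ge0$, in the interior of $Q$ minus the cubes of generation $(i+1)P$. Let $b_j$ be the mean of $\log z$ over $\Sigma_j$. Take a cutoff function that equals $1$ on $\Sigma_1\cup\dots\cup\Sigma_{P-2}$ and varies only in $\Sigma_0$ and $\Sigma_{P-1}$, with energy at most $C(a_0+a_{P-1})\le C$. By \eqref{eq:Picone},
\begin{equation}\label{eq:period}
\sum_{j=1}^{P-2}\int_{\Sigma_j}\big(|\nabla\log z|^p+Fz^{1-p}\delta^{-p}\big)\,dx\le C.
\end{equation}
The Poincar\'e inequality on pairs of adjacent shells gives
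\[
a_j|b_j-b_{j+1}|^p\le C\int_{\Sigma_j\cup\Sigma_{j+1}}|\nabla\log z|^p\,dx.
\]
By H\"older's inequality, \eqref{eq:ak} and \eqref{eq:period},
\begin{equation}\label{eq:means}
|b_j-b_1|\le C\qquad(1\le j\le P-2).
\end{equation}
By Jensen's inequality, $\int_{\Sigma_j}z^{1-p}\delta^{-p}\,dx\ge ca_je^{(1-p)b_j}$. So \eqref{eq:ak}--\eqref{eq:means} give $e^{(p-1)b_1}\ge cFN'/\gamma$. The weak Harnack inequality, applied along chains of boundedly many balls, yields
\begin{equation}\label{eq:gain}
\min_{\cl{\Sigma_1}}z\ge c\,e^{b_1}\ge c\,(FN'/\gamma)^{1/(p-1)}.
\end{equation}

\medskip
\emph{Proof of \eqref{eq:forced}.}
Let $s$ be a strong barrier. By \eqref{eq:Picone}, the means of $\log s$ over two adjacent shells differ by at most $C$. Combine this with \eqref{eq:means} for $z=s$. It follows that the mean of $\log s$ over all shells of generation $iP$ changes by at most $C$ when $i$ increases by $1$. This mean equals $iP\alpha\log\theta+O(1)$ as $i\to\infty$. Hence $P\alpha\le C$, which is the first inequality in \eqref{eq:forced}.

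For $i\ge1$, let $m_i$ be the infimum of $s$ over $Q_0$ minus the cubes of generation $iP$. Then $m_i\theta^{-iP\alpha}$ lies between two positive constants independent of $i$. In each cube of generation $iP$, apply \eqref{eq:gain} to $z=s-m_{i+1}$ with $F=c_Hm_{i+1}^{p-1}$. This function is positive by the strong minimum principle. On the boundaries of all cubes of generation $iP+1$ we obtain
\[
s\ge(1+\zeta)m_{i+1},\qquad \zeta:=c\,(c_HN'/\gamma)^{1/(p-1)}.
\]
For large $i$ the same bound holds on $\partial Q_0$. The minimum principle then gives $m_i\ge(1+\zeta)m_{i+1}$. Letting $i\to\infty$, we find that $1+\zeta\le\theta^{-P\alpha}\le1+CN'\alpha$. This is the second inequality in \eqref{eq:forced}.
\end{proof}

\begin{remark}\label{rem:gap}
Let $2<p<n$ and $N=1/\kappa_0$. On the set in Theorem \ref{thm:sharp}, every strong barrier has $c_H\le C\gamma^2\log^{p-2}(e/\gamma)$. Hardy's inequality holds there with the larger constant $c\gamma^{p'}$, by \cite[Theorem 2.1]{HaraHardy}. So, for $p>2$, barriers comparable to a power of the distance cannot reach the order of the Hardy constant.
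\end{remark}

\section{Applications to Dirichlet problems}\label{sec:Dirichlet}

\begin{theorem}\label{thm:Dirichlet}
Let $\Omega$ be bounded, and let the hypotheses of Theorem \ref{thm:main} hold with $\Gamma=\partial\Omega$. Let $K>0$ and $0<\beta\le c_1/N$, and suppose that
\[
|f|\le K\delta^{\beta(p-1)-p}w\quad\text{a.e.\ in }\Omega.
\]
Then the unique weak solution $u\in H^{1,p}_{\loc}(\Omega;w)\cap C(\cl\Omega)$ of \eqref{eq:DP} satisfies
\[
|u|\le\frac{C}{\beta}\Big(\frac{K}{\tau}\Big)^{1/(p-1)}\delta^\beta\quad\text{in }\Omega.
\]
On the set in Theorem \ref{thm:sharp}, the coefficient of $\delta^\beta$ cannot be lowered by more than a structural factor.
\end{theorem}

\begin{proof}
Since $\Omega$ is bounded, $f$ satisfies a bound of the same form with any smaller positive exponent. Existence and uniqueness therefore follow from \cite[\S6]{Hara}.

Let $s_\Gamma$ be the barrier of Theorem \ref{thm:main} with exponent $\beta$, and put $V=\beta^{-1}(K/(c_2\tau))^{1/(p-1)}s_\Gamma$. Then $\LL V\ge|f|$. For $\epsilon>0$, the functions $(\pm u-V-\epsilon)_+$ have compact support in $\Omega$. By comparison, $|u|\le V$, which is the stated estimate.

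For the last assertion, take $f=\delta^{\beta(p-1)-p}$ and suppose that $u\le A\delta^\beta$. The lower bound in \eqref{eq:KM} gives $u\ge c\delta^\beta$. So $u$ is a strong barrier with exponent $\beta$ and constant $A^{1-p}$. By Theorem \ref{thm:sharp}, $A\ge c\beta^{-1}\tau^{-1/(p-1)}$.
\end{proof}

\end{document}
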